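\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbf B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the sharp condition for superharmonicity of singular
solutions to the critical polyharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Huang, Li and Pu proved that a positive solution of
\((-\Delta)^mu=u^{\frac{n+2m}{n-2m}}\) with a nonremovable isolated singularity
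is superharmonic near that point exactly when its lower limit there is positive.
The hard part of their work is to show that the lower limit can be zero. This
was done for \(m=2\), by them and independently by Wei, Yang and Yang.
We give a much shorter construction, valid for all \(m\geq2\) and \(n>2m\).
A quartic polynomial confines the bubbles to two lines, whose angle is a free
parameter. Balance and positivity then become elementary one-variable
statements, and a single fixed point argument produces the solution.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}
Let \(\B_r\subset\R^n\) be the ball of radius \(r\) about the origin.
Caffarelli, Gidas and Spruck \cite{CGS} showed that a positive solution of
\(-\Delta u=u^{\frac{n+2}{n-2}}\) in \(\B_1\setminus\{0\}\) which is singular at
zero is asymptotically radial and comparable to \(|x|^{-\frac{n-2}2}\).
Jin and Xiong \cite{JX} reached the analogous conclusions for
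\begin{equation}\label{eq:main}
 (-\Delta)^mu=u^{\frac{n+2m}{n-2m}},\quad u>0\quad\text{in }\B_1\setminus\{0\},
 \qquad u\in C^{2m}(\B_1\setminus\{0\}),
\end{equation}
with \(m\geq2\) and \(n>2m\), under the hypothesis that \((-\Delta)^ju\geq0\) for
\(1\leq j<m\). Here a singularity is called removable if \(u\) extends across it
as a \(C^{2m}\) solution.

In several neighboring problems this hypothesis is automatic. It holds for
entire solutions \cite{Lin,WX}, and near a nonremovable singularity when the
exponent lies strictly between \(\frac n{n-2m}\) and \(\frac{n+2m}{n-2m}\)
\cite{HLY}. The local problem at the critical exponent was settled by Huang, Li
and Pu \cite{HLP} in two theorems. The first gives a sufficient condition.

\begin{theorem}\label{thm:one}
Let \(u\) solve \eqref{eq:main} and have a nonremovable singularity at zero. If
\(\liminf_{x\to0}u(x)>0\), then \((-\Delta)^ju>0\) for \(1\leq j<m\) in a
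punctured neighborhood of zero.
\end{theorem}

The condition is also necessary, by the minimum principle for positive
superharmonic functions in a punctured ball. The second theorem says that it can
fail. We state it for every order.

\begin{theorem}\label{thm:two}
Let \(m\geq2\) and \(n>2m\) be integers. Then \eqref{eq:main} has a solution
\(u\in C^\infty(\B_1\setminus\{0\})\) such that
\[
 \liminf_{x\to0}u(x)=0,\qquad \limsup_{x\to0}u(x)=\infty,
\]
so that the singularity is nonremovable, and
\[
 \int_{\B_1}|x|^{2m-n-2}u^{\frac{n+2m}{n-2m}}\,dx<\infty,\qquad
 -\infty<\lim_{s\to0^+}(-\Delta u)(se_n)<0,
\]
where \(e_n=(0,\dots,0,1)\).
\end{theorem}

The case \(m=2\) is \cite[Theorem~1.2]{HLP}. Wei, Yang and Yang \cite{WYY}
independently constructed such biharmonic examples. Theorem~\ref{thm:one} already
has a brief proof in \cite{HLP}, based on \cite{JX}, and we only trim it. Almost
all of \cite{HLP} is devoted to Theorem~\ref{thm:two}, and our purpose is to give
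a short, self-contained proof of that theorem.

The two earlier constructions have a common plan. Write
\(x=(x',x'')\in\R^2\times\R^{n-2}\). One takes a discretely self-similar potential
\(F\) of degree \(\beta\in(2,4)\) with poles in the plane \(x''=0\), adds a
multiple of \(|x''|^2\), and replaces the poles by bubbles. The regular part of
\(F\) must vanish to first order at each pole, and \(F\) must be positive on the
whole plane. Both papers achieve this with regular polygons having many vertices.
The verification requires asymptotics of planar lattice sums, theta function
inequalities, and separate arguments for \(n=5,6\). Both then solve a projected
problem with infinitely many bubbles before turning to the parameters.

We take \(\beta\) slightly larger than \(4\). This leaves room for a fixed quartic
term that is nonnegative and vanishes on two lines. Away from the lines it
dominates \(F\). Hence it pins the bubbles to the lines, and the sign of \(F\)
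matters only there. The angle between the lines is a continuous parameter at our
disposal, and four poles at each scale are enough. The balance equations are
solved by the Poincar\'e--Miranda theorem, and positivity reduces to the
monotonicity of \(t^{-1}\sinh t\). The gluing is also shorter. We find all unknowns
at once by the Schauder--Tychonoff theorem, using the linear theory of one bubble
only. The poles outside the domain are perturbed linearly, so the reduced
operator is a convolution on all of \(\Z\) and is inverted by its symbol.

We keep several ideas from \cite{HLP,WYY}: the two-sided array of poles with Taylor
polynomials subtracted, its summation by geometric series, the term \(|x''|^2\),
and the matrix symbol with a generic exponential weight. Our proof that the
determinant of the symbol is not identically zero is adapted from
\cite[Section~5.3]{HLP}. As in both papers, and earlier in \cite{PWY}, the
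multipliers are removed by local Pohozaev identities. The splitting of the source
is in the spirit of inner--outer gluing, as in \cite{CDM}.

Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:one}.
Sections~\ref{sec:ansatz}--\ref{sec:solve}, which do not depend on it, construct
the solution, and Section~\ref{sec:final} checks the properties in
Theorem~\ref{thm:two}. The configuration of poles is found in
Appendix~\ref{app:geometry}. Throughout,
\[
 \sigma=n-2m\geq1,\qquad p=\frac{n+2m}{n-2m}.
\]

\section{A positive lower limit gives super-polyharmonicity}\label{sec:lower}
Let \(c_{n,k}|x|^{2k-n}\) be the fundamental solution of \((-\Delta)^k\), so that
\(c_{n,k}>0\) for \(1\le k\le m\), and let \(\bar u(r)\) be the mean of \(u\) over
\(\partial\B_r\). We use two results of Jin and Xiong about a solution of
\eqref{eq:main}. First, for \(0<R<1\) one has \(u^p\in L^1(\B_R)\) and
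\begin{equation}\label{eq:rep}
 u(x)=c_{n,m}\int_{\B_R}|x-y|^{-\sigma}u(y)^p\,dy+h_R(x),\qquad 0<|x|<R,
\end{equation}
with \(h_R\) smooth in \(\B_R\) \cite[Lemma~2.1]{JX}. Second, if \(h_R>0\) in
\(\B_R\), then \(u(x)=\bar u(|x|)(1+O(|x|))\) as \(x\to0\)
\cite[Theorem~1.3]{JX}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We follow \cite[Section~2]{HLP}. Put \(A(R)=c_{n,m}\int_{\B_R}|y|^{-\sigma}u^p\,dy\).
If \(A(R)=\infty\), apply \((-\Delta)^j\) to \eqref{eq:rep}. The kernel becomes
\(c_{n,m-j}|x-y|^{-\sigma-2j}\), and Fatou's lemma gives
\((-\Delta)^ju(x)\to+\infty\) as \(x\to0\), for every \(j<m\).

Suppose that \(A(R)<\infty\). Since \(|x-y|^{-\sigma}\) is superharmonic in \(x\),
we have \(\bar u\leq A(R)+\overline{h_R}\). Thus \(\bar u\) is bounded near zero,
and \(0<\liminf_{x\to0}u\leq A(R)+h_R(0)\). As \(A(R)\to0\) when \(R\to0\), we can
fix \(R\) with \(h_R(0)>0\). For small \(\rho\) we then have
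\(h_\rho\geq h_R>0\) in \(\B_\rho\). By the second result quoted above, \(u\) is
bounded near zero. Now \eqref{eq:rep} extends \(u\) to a positive continuous
distributional solution across zero. This extension is smooth, a contradiction.
\end{proof}

\section{The ansatz and its estimates}\label{sec:ansatz}
We fix
\[
 \nu=\frac1{2\sigma},\qquad \beta=4+\nu,
\]
and write \(D=x\cdot\nabla\) and \(\mathbf e(\theta)=(\cos\theta,\sin\theta,0,\dots,0)\).
\emph{Reflections} are the four maps \((x_1,x_2,x'')\mapsto(\pm x_1,\pm x_2,x'')\),
and \(f^\sharp\) is the sum of the four reflections of a function \(f\). Let
\[
 U(y)=(1+|y|^2)^{-\sigma/2},\qquad M=\int_{\R^n}U^p,\qquad G(x)=M^{-1}|x|^{-\sigma}.
\]
Then \(U=G*U^p\) \cite{Lieb}, and \(c_0(-\Delta)^mG\) is the Dirac mass for some
\(c_0>0\). The assertions of Theorem~\ref{thm:two} survive multiplication by a
positive constant and the scaling \(u\mapsto R^{\sigma/2}u(R\,\cdot)\). It is
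therefore enough to solve
\begin{equation}\label{eq:normalized}
 c_0(-\Delta)^mu=u^p
\end{equation}
in a small punctured ball.

\subsection{The potential \texorpdfstring{\(F\)}{F} and the choice of
\texorpdfstring{\(\gamma\) and \(\omega\)}{gamma and omega}}
For \(y\neq0\), let \(J(\cdot,y)\) be the Taylor polynomial of degree four of
\(|\cdot-y|^{-\sigma}\) at the origin. It is \(m\)-harmonic. Put
\[
 \Psi(x,y)=|x-y|^{-\sigma}-J(x,y),\qquad Tf(x)=M^{-1}\int\Psi(x,y)f(y)\,dy,\qquad
 \Theta(t)=\min\{t^4,t^5\}.
\]
By Taylor's theorem and homogeneity, for \(l\leq3\) and \(i\leq1\),
\begin{equation}\label{eq:kernel}
 |\nabla_x^l\nabla_y^i\Psi(x,y)|\leq C_\varepsilon|x|^{-l}|y|^{-\sigma-i}\,
 \Theta(|x|/|y|)\qquad\text{if }|x-y|\geq\varepsilon\max\{|x|,|y|\},
\end{equation}
and \(J\) obeys the same bound whenever \(|x|\geq\varepsilon|y|\). For
\(0<\gamma<1\) we also have
\begin{equation}\label{eq:sum}
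 \sum_{k\in\Z}\gamma^{\kappa k}\,\Theta(\gamma^{-k}|x|)\leq C_{\gamma,\kappa}|x|^\kappa
 \qquad\text{if }4<\kappa<5.
\end{equation}

Given \(0<\omega\leq\pi/4\), set \(\xi=\mathbf e(\omega)\) and
\[
 \Phi=\Psi(\cdot,\xi)^\sharp,\qquad
 F(x)=\sum_{k\in\Z}\gamma^{\beta k}\Phi(\gamma^{-k}x),\qquad
 H(x)=F(x)-|x-\xi|^{-\sigma}.
\]
Then \(F\) is smooth away from the origin, the points \(\gamma^k\xi\) and their
reflections. It satisfies \(F(\gamma x)=\gamma^\beta F(x)\), and \(H\) is smooth
near \(\xi\).

Along the line \(\R\xi\), the four poles of \(\Phi\) have the potential
\[
 g(t)=|1-t|^{-\sigma}+|1+t|^{-\sigma}+|1-te^{2\mathrm i\omega}|^{-\sigma}
      +|1+te^{2\mathrm i\omega}|^{-\sigma}.
\]
Write \((1-t)^{-\sigma/2}=\sum a_lt^l\), where \(a_l>0\). For \(|t|<1\),
\[
 g(t)=\sum_{j}g_jt^j,\qquad
 g_j=2\sum_{l+l'=j}a_la_{l'}\bigl(1+\cos2(l-l')\omega\bigr).
\]
Sums involving \(g_j\) always run over even \(j\geq0\). We see that \(g_0=4\) and
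\(0\leq g_j\leq C(1+j)^{\sigma-1}\), uniformly in \(\omega\). Also
\(\sum g_j=\infty\), because \(g\) has a pole at \(1\). Since
\(g(t)=t^{-\sigma}g(1/t)\),
\begin{equation}\label{eq:line}
 \Phi(t\xi)=\sum_{j\geq6}g_jt^j\quad(0<t<1),\qquad
 \Phi(t\xi)=\sum_{j}g_jt^{-\sigma-j}-\sum_{j\leq4}g_jt^j\quad(t>1).
\end{equation}

\begin{proposition}\label{prop:geometry}
There are \(\gamma\in(0,1)\) and \(\omega\in(0,\pi/4]\) such that
\[
 H(\xi)=DH(\xi)=0,\qquad F(t\xi)>0\quad\text{for all }t>0,\ t\notin\{\gamma^k:k\in\Z\}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:geometry}. We fix such \(\gamma\) and \(\omega\),
let \(\Lambda\) be the union of the lines \(\R\mathbf e(\pm\omega)\), and define
\[
 P(x)=|x''|^2+\bigl(x_2^2\cos^2\omega-x_1^2\sin^2\omega\bigr)^2-c_1x_n^4,
\]
with the constant \(c_1\) chosen so that \(\Delta^2P=0\). Then
\begin{equation}\label{eq:P}
 P(x)\geq C^{-1}|x|^2\dist(x,\Lambda)^2\ \text{ for small }x,\qquad
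 P\bigl(r\mathbf e(\omega+\theta)\bigr)=r^4\sin^2\theta\,\sin^2(2\omega+\theta).
\end{equation}

\subsection{Definition of the ansatz}
Let \(\delta\in(\nu/3,\nu/2)\). Its value will be fixed in Lemma~\ref{lem:symbol},
in terms of the data chosen so far. Note that \(\beta+2\delta<\beta+\nu\leq5\).
Let \(N\) be a large integer and \(\Omega=\B_{\gamma^{N-1/2}}\). The unknowns are
\begin{itemize}
\item pairs \(z_k=(\alpha_k,s_k)\in\R^2\) with \(|z_k|\leq\gamma^{\delta k}\), for \(k\in\Z\);
\item angles \(\theta_k\) with \(|\theta_k|\leq\gamma^{2\delta k}\), for \(k\geq N\);
\item functions \(\phi_k\in L^\infty(\R^n)\), even in each of \(y_3,\dots,y_n\), with
\(\|\phi_k\|_\infty\leq\gamma^{2\delta k}\), for \(k\geq N\);
\item a function \(f\in L^\infty(\Omega)\), even in each variable, with \(|f(x)|\leq|x|^2\).
\end{itemize}
They form a convex set \(\cX\). From now on, constants are independent of \(N\), of
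\(k\geq N\) and of the point of \(\cX\), and \(o(1)\) tends to zero as \(N\to\infty\)
with the same uniformity.

For \(k\geq N\) define the radius, amplitude, center, width and cutoff radius of
the \(k\)th bubble by
\[
 r_k=\gamma^ke^{-s_k},\quad b_k=\gamma^{\beta k}e^{\alpha_k},\quad
 \mathbf x_k=r_k\mathbf e(\omega+\theta_k),\quad
 \lambda_k^{\sigma/2}=q_k=b_kr_k^\sigma,\quad d_k=r_k^{1+(\beta-2)/\sigma}.
\]
Since \(\lambda_k\asymp r_k^{2+2\beta/\sigma}\),
\begin{equation}\label{eq:scales}
 q_k\asymp r_k^2d_k^\sigma,\qquad d_k\leq r_k^{1+4\nu},\qquad
 \lambda_k\leq Cr_kd_k,\qquad \lambda_k^2\leq Cr_k^{\beta+\nu}.
\end{equation}
The last inequality is the reason for taking \(\beta\) close to \(4\).

Fix a smooth radial function \(0\leq\chi\leq1\), equal to one on \(\B_1\) and
supported in \(\B_2\). Functions attached to the \(k\)th bubble are regarded as
functions of either \(x\) or \(y=(x-\mathbf x_k)/\lambda_k\). Put
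\[
 U_k=\lambda_k^{-\sigma/2}U(y),\qquad
 \chi_k=\chi\Bigl(\frac{x-\mathbf x_k}{d_k}\Bigr),\qquad
 f_k=\chi_kU_k^p\bigl(1+\phi_k(y)\bigr)\geq0,\qquad M_k=\int f_k\,dx.
\]
The poles outside \(\Omega\) contribute the \(m\)-harmonic function
\[
 h(x)=\sum_{k<N}\gamma^{\beta k}\bigl[(1+\alpha_k)\Phi+s_kD\Phi\bigr](\gamma^{-k}x).
\]
Its \(k\)th term is the linearization of
\(\gamma^{\beta k}e^{\alpha_k}\Phi(e^{s_k}\gamma^{-k}x)\) at \(z_k=0\). The ansatz is
\[
 u=P+v,\qquad v=h+Tf+\sum_{k\geq N}Tf_k^\sharp .
\]
The estimates below show that the series converge in
\(C^2_{\rm loc}(\Omega\setminus\{0\})\). The function \(u\) is even in each variable, and
\begin{equation}\label{eq:source}
 c_0(-\Delta)^mu=f+\sum_{k\geq N}f_k^\sharp\qquad\text{in }\mathcal D'(\Omega\setminus\{0\}).
\end{equation}

Let \(K\phi=U^{-1}\,G*(U^p\phi)\). This is a positive operator with \(K1=1\). The
function \(K[\,|y|\,]\) is bounded, because \(|y|U^p\leq C(1+|y|)^{-n-1}\).
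Moreover \(0\leq1-\chi_k\leq\lambda_k|y|/d_k\leq Cr_k|y|\). Hence
\begin{equation}\label{eq:own}
 G*f_k=U_k\bigl(1+K\phi_k+O(r_k)\bigr)\ \text{ in }\R^n,\qquad
 M_k=Mq_k\bigl(1+O(r_k^{2\delta})\bigr).
\end{equation}

\subsection{Size and positivity of the ansatz}
Let \(\cB_k\) be the ball of center \(\gamma^k\xi\) and radius \(c\gamma^k\). We fix
\(c<1/4\) so small that \(|H|\leq1\) on \(\cB_0\), and that the closures of these
balls and of their reflections are disjoint and miss the spheres
\(|x|=\gamma^{j+1/2}\), \(j\in\Z\). Let \(\Omega'\) be what remains of
\(\Omega\setminus\{0\}\) when all these balls are removed. For large \(N\), the
point \(r_k\xi\) and the \emph{core} \(\mathcal C_k=\{|x-\mathbf x_k|<4d_k\}\) lie
in the ball concentric with \(\cB_k\) of half the radius. Define
\[
 H_k=v-G*f_k\quad\text{on }\cB_k,
\]
and, regarding \(z_k\) as a column vector,
\begin{equation}\label{eq:L}
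 (Lz)_k=\sum_{d\neq0}C_d(z_{k+d}-z_k),\qquad
 C_d=\gamma^{\beta d}\begin{pmatrix}\Phi&D\Phi\\ D\Phi&D^2\Phi\end{pmatrix}(\gamma^{-d}\xi).
\end{equation}
Here \(D^2\Phi=D(D\Phi)\). By \eqref{eq:kernel}, \(|C_d|\leq C\gamma^{\beta d}\Theta(\gamma^{-d})\).

\begin{lemma}\label{lem:field}
For \(l=0,1,2\),
\begin{align}
 |\nabla^lv|&\leq C|x|^{\beta-l},& |v-F|&\leq C|x|^{\beta+\delta}&&\text{in }\Omega',
 \label{eq:outer}\\
 |\nabla^lH_k|&\leq Cr_k^{\beta-l},&
 |H_k-\gamma^{\beta k}H(\gamma^{-k}x)|&\leq Cr_k^{\beta+\delta}&&\text{in }\cB_k.
 \label{eq:inner}
\end{align}
Moreover,
\begin{equation}\label{eq:jet}
 b_k^{-1}\bigl(H_k,DH_k\bigr)(\mathbf x_k)=(Lz)_k+O(r_k^{2\delta}).
\end{equation}
\end{lemma}

\begin{proof}
We first bound \(Tf\). Use \eqref{eq:kernel} for \(|y|\geq2|x|\), and estimate
\(|x-y|^{-\sigma}\) and \(J\) separately for \(|y|\leq2|x|\). Since \(\sigma\leq n-4\),
\[
 |\nabla^lTf(x)|\leq C|x|^{5-l}\int_{\B_1}|y|^{-\sigma-3}dy+C|x|^{2m+2-l}
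 \leq C|x|^{5-l}.
\]

Next let \(F_z=h+\sum_{j\geq N}b_j\Phi(\cdot/r_j)\). For \(j\geq N\) its \(j\)th term
is \(q_j\Psi(\cdot,r_j\xi)^\sharp\). We compare \(v\), \(F_z\) and \(F\) term by term,
at a point \(x\) of \(\Omega'\) or of \(\cB_k\). If \(x\in\cB_k\), we first subtract from
them the singular terms
\[
 G*f_k,\qquad q_k|x-r_k\xi|^{-\sigma},\qquad
 \gamma^{(\sigma+\beta)k}|x-\gamma^k\xi|^{-\sigma},
\]
respectively. This replaces \(\Psi\) by \(-J\) for one source, and the results are
\(H_k\), a function \(F_z^{\rm reg}\), and \(\gamma^{\beta k}H(\gamma^{-k}x)\). All other
sources are separated from \(x\), so \eqref{eq:kernel} applies to every term.

The derivatives of order \(l\) of the \(j\)th term of \(F\) are thus bounded by
\(C\gamma^{\beta j}|x|^{-l}\Theta(\gamma^{-j}|x|)\). For \(F_z-F\) this bound gains
the factor \(\gamma^{\delta j}\), since \(|z_j|\leq\gamma^{\delta j}\). For
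\(v-Tf-F_z\) it gains the factor \(\gamma^{2\delta j}\). Indeed, \(M^{-1}f_j\geq0\) has
mass \(q_j(1+O(r_j^{2\delta}))\) and is supported within \(Cr_j^{1+2\delta}\) of
\(r_j\xi\). Summing by \eqref{eq:sum} proves \eqref{eq:outer} and \eqref{eq:inner}.
It also gives
\[
 |\nabla^l(H_k-F_z^{\rm reg})|\leq Cr_k^{\beta+2\delta-l}\quad\text{in }\cB_k.
\]

As \(|\mathbf x_k-r_k\xi|\leq Cr_k^{1+2\delta}\), it remains to prove \eqref{eq:jet} with
\(b_k^{-1}(F_z^{\rm reg},DF_z^{\rm reg})(r_k\xi)\) on the left. The term \(j=k\) of this
vector does not depend on \(z\). The term \(j=k+d\), \(d\neq0\), is
\[
 \gamma^{\beta d}e^{\alpha_j-\alpha_k}(\Phi,D\Phi)\bigl(e^{s_j-s_k}\gamma^{-d}\xi\bigr)
\]
if \(j\geq N\), and is the linearization of this expression in \(z_j\) if \(j<N\). In both
cases it differs from its value at \(z=0\) by
\[
 C_d(z_j-z_k)+O\bigl(\gamma^{\beta d}\Theta(\gamma^{-d})(|z_j|^2+|z_k|^2)\bigr).
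\]
The values at \(z=0\) add up to \((H,DH)(\xi)=0\). The errors add up to
\(O(\gamma^{2\delta k})\), again by \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:positive}
For large \(N\) we have \(u>0\) in \(\Omega\setminus\{0\}\). Outside the balls
\(\{|x-\mathbf x_k|<d_k\}\) and their reflections, \(u\leq C|x|^2\). Finally,
\begin{equation}\label{eq:core}
 u=U_k\bigl(1+K\phi_k+O(r_k^\nu)\bigr)\quad\text{in }\mathcal C_k.
\end{equation}
\end{lemma}

\begin{proof}
In \(\cB_k\) we have \(u=G*f_k+P+H_k\) with \(P\geq0\). By \eqref{eq:own} and
\eqref{eq:inner},
\[
 G*f_k\geq(c^{-\sigma}-o(1))\gamma^{\beta k},\qquad H_k\geq-(1+o(1))\gamma^{\beta k}.
\]
Hence \(u>0\) there.

Proposition~\ref{prop:geometry}, self-similarity and compactness give
\(\varepsilon>0\), independent of \(N\), such that \(F(x)\geq\varepsilon|x|^\beta\) at
the points of \(\Omega'\) with \(\dist(x,\Lambda)\leq\varepsilon|x|\). At such points
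\(u\geq\varepsilon|x|^\beta-C|x|^{\beta+\delta}>0\), by \eqref{eq:outer}. At the other
points of \(\Omega'\), \eqref{eq:P} gives
\(u\geq C^{-1}\varepsilon^2|x|^4-C|x|^\beta>0\), because \(\beta>4\).

The upper bound follows from Lemma~\ref{lem:field} and \eqref{eq:own}, since
\(U_k\leq q_kd_k^{-\sigma}\leq Cr_k^2\) for \(|x-\mathbf x_k|\geq d_k\). In
\(\mathcal C_k\) we have \(U_k\geq C^{-1}r_k^2\) and
\(|P+H_k|\leq C(d_k^2+r_k^4)\leq Cr_k^{2+\nu}\). With \eqref{eq:own}, this proves
\eqref{eq:core}.
\end{proof}

\section{The constrained problem in one core}\label{sec:constrained}
By \eqref{eq:source}, we must arrange that
\[
 f=\Bigl(1-\sum_{k\geq N}\chi_k^\sharp\Bigr)u^p,\qquad f_k=\chi_ku^p\quad(k\geq N).
\]
We first impose the second equation modulo finitely many functions.

\subsection{The equation for \texorpdfstring{\(\phi_k\)}{phi}}
Stereographic projection takes \(U^{p+1}dy\) to a multiple of the surface measure of
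\(\mathbb S^n\), and takes \(K\) to a multiple of the operator with kernel
\(|\eta-\eta'|^{-\sigma}\) on \(\mathbb S^n\). Thus \(K\) is compact on \(L^\infty\) and
self-adjoint on \(L^2(U^{p+1}dy)\). By the Funk--Hecke formula (see \cite{FL}), its
eigenvalue on spherical harmonics of degree \(l\) is
\[
 \prod_{i=0}^{l-1}\frac{i+\sigma/2}{i+n-\sigma/2}.
\]
These numbers decrease strictly, and the one with \(l=1\) is \(1/p\). The kernel of
\(I-pK\) therefore consists of the harmonics of degree one. It has the basis
\[
 \zeta_0=U^{-1}\bigl(y\cdot\nabla U+\tfrac\sigma2U\bigr),\qquad
 \zeta_j=U^{-1}\partial_jU\quad(1\leq j\leq n).
\]
Let \(\Pi\) be the orthogonal projection onto it. By the Fredholm alternative,
\(\mathcal S=(I-pK+\Pi)^{-1}\) exists and is bounded on \(L^\infty(\R^n)\). It commutes
with sign changes of the coordinates. Define the function of \(y\)
\[
 E_k=\chi\Bigl(\frac{x-\mathbf x_k}{2d_k}\Bigr)\Bigl[(u/U_k)^p-1-pK\phi_k\Bigr].
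\]
By \eqref{eq:core} and \(2\delta<\nu\),
\begin{equation}\label{eq:E}
 \|E_k\|_\infty\leq C(r_k^\nu+r_k^{4\delta})=o(1)\,r_k^{2\delta}.
\end{equation}
The constrained equation is \(\phi_k=\mathcal SE_k\).

\subsection{Local Pohozaev identities}
Let \(X_0=x-\mathbf x_k\) and \(Z_0=X_0\cdot\nabla+\frac\sigma2\). For
\(1\leq j\leq n\) let \(X_j=e_j\) and \(Z_j=\partial_j\). With \(V_k=P+H_k=u-G*f_k\), set
\[
 I_{k,j}=\int f_k\,Z_jV_k\,dx+\frac1{p+1}\int u^{p+1}X_j\cdot\nabla\chi_k\,dx .
\]
For \(j\geq3\) the integrands are odd in \(x_j\), so \(I_{k,j}=0\).

\begin{lemma}\label{lem:pohozaev}
Let \(N\) be large. If \(\phi_k=\mathcal SE_k\) and \(I_{k,0}=I_{k,1}=I_{k,2}=0\), then
\(f_k=\chi_ku^p\).
\end{lemma}

\begin{proof}
On \(\supp\chi_k\), the equation \((I-pK+\Pi)\phi_k=E_k\) reads
\(1+\phi_k=(u/U_k)^p-\Pi\phi_k\). Hence
\[
 f_k=\chi_ku^p-\chi_kU_k^p\,\Pi\phi_k.
\]
Since \(G\) is even and homogeneous of degree \(-\sigma\), symmetrizing the double
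integral gives \(\int f_kZ_j(G*f_k)=0\). Thus \(\int f_kZ_jV_k=\int f_kZ_ju\). Integrating
by parts, and using \(p+1=2n/\sigma\) when \(j=0\), we get
\[
 \int\chi_ku^pZ_ju=-\frac1{p+1}\int u^{p+1}X_j\cdot\nabla\chi_k .
\]
Therefore
\[
 0=I_{k,j}=-\int\chi_kU_k^p\,(\Pi\phi_k)\,Z_ju\,dx,\qquad 0\leq j\leq n.
\]
This is a linear system for the coefficients of \(\Pi\phi_k\) in the basis
\((\zeta_i)\). Pass to the variable \(y\), with \(Z_j\) now taken in that variable and
\(\tilde u=\lambda_k^{\sigma/2}u\). Up to a nonzero factor in each equation, the matrix
of the system is \(\int\chi_kU^p\zeta_i\,Z_j\tilde u\,dy\). Move \(Z_j\) onto
\(\chi_kU^p\zeta_i\), which produces a function bounded by \(CU^p\). By \eqref{eq:core},
\(\tilde u=(1+o(1))U\) on \(\supp\chi_k\). So the matrix is
\(\int U^{p+1}\zeta_i\zeta_j\,dy+o(1)\), which is invertible, and \(\Pi\phi_k=0\).
\end{proof}

Let \(\mathbf I_k=(I_{k,1},I_{k,2},0,\dots,0)\) and
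\(\mathbf x_k^\perp=r_k\mathbf e(\omega+\theta_k+\pi/2)\). The three conditions in
Lemma~\ref{lem:pohozaev} are equivalent to the vanishing of
\[
 R_k=\frac1{b_kM_k}\Bigl(\frac2\sigma I_{k,0},\ \mathbf x_k\cdot\mathbf I_k\Bigr),\qquad
 R_k^\perp=\frac{\mathbf x_k^\perp\cdot\mathbf I_k}{2\sin^2(2\omega)\,r_k^4M_k}.
\]

\begin{lemma}\label{lem:reduced}
On all of \(\cX\),
\[
 R_k=(Lz)_k+o(1)\,r_k^\delta,\qquad R_k^\perp=\theta_k+o(1)\,r_k^{2\delta}.
\]
\end{lemma}

\begin{proof}
The terms \(|x''|^2\) and \(x_n^4\) of \(P\) do not depend on \(x_1,x_2\), and their gradients
vanish at \(\mathbf x_k\). So \eqref{eq:inner} gives \(|\nabla V_k(\mathbf x_k)|\leq Cr_k^3\) and,
in \(\mathcal C_k\),
\[
 |\nabla^2V_k|\leq C,\qquad |\nabla\partial_jV_k|\leq Cr_k^2\quad(j=1,2).
\]
Since \(U^p\leq C(1+|y|)^{-n-4}\), we have
\(\int f_k|x-\mathbf x_k|^l\,dx\leq CM_k\lambda_k^l\) for \(l=1,2\). On
\(\supp\nabla\chi_k\) we have \(u\leq Cr_k^2\), and \(M_k\asymp r_k^2d_k^\sigma\).
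Taylor expansion at \(\mathbf x_k\) and \eqref{eq:scales} now give, for \(j=1,2\),
\begin{align*}
 I_{k,0}/M_k-\tfrac\sigma2V_k(\mathbf x_k)
 &=O\bigl(\lambda_kr_k^3+\lambda_k^2+r_k^{2p}d_k^{2m}\bigr)=O(r_k^{\beta+\nu}),\\
 I_{k,j}/M_k-\partial_jV_k(\mathbf x_k)
 &=O\bigl(\lambda_kr_k^2+r_k^{2p}d_k^{2m-1}\bigr)=O(r_k^4).
\end{align*}
By \eqref{eq:P}, \(DP(\mathbf x_k)=4P(\mathbf x_k)=O(r_k^{4+4\delta})\). Together with
\eqref{eq:jet}, this yields
\[
 R_k=(Lz)_k+O\bigl(r_k^{2\delta}+r_k^{4\delta-\nu}+r_k^\nu\bigr),
\]
and all three exponents exceed \(\delta\). Also, by \eqref{eq:P} and \eqref{eq:inner},
\[
 \mathbf x_k^\perp\cdot\nabla V_k(\mathbf x_k)
 =r_k^4\bigl(2\theta_k\sin^2(2\omega)+O(\theta_k^2)\bigr)+O(r_k^\beta).
\]
Thus \(R_k^\perp=\theta_k+O(r_k^{4\delta}+r_k^\nu)\), and both exponents exceed
\(2\delta\).
\end{proof}

\section{Solving the equation \texorpdfstring{\eqref{eq:normalized}}{}}\label{sec:solve}
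\subsection{Invertibility of \texorpdfstring{\(L\)}{L}}
\begin{lemma}\label{lem:symbol}
There is \(\delta\in(\nu/3,\nu/2)\) such that, on two-sided sequences with norm
\(\sup_k\gamma^{-\delta k}|z_k|\), the operator \(L\) has a bounded inverse of the form
\[
 (L^{-1}w)_k=\sum_{d\in\Z}\widetilde C_dw_{k+d},\qquad
 \sum_{d\in\Z}\gamma^{\delta d}|\widetilde C_d|<\infty.
\]
\end{lemma}

\begin{proof}
The symbol \(Q(\rho)=\sum_{d\neq0}C_d(\rho^d-1)\) of \(L\) is holomorphic in the annulus
\(\gamma^{1-\nu}<|\rho|<\gamma^{-\nu}\). It suffices to show that \(\det Q\not\equiv0\).
In that case its zeros are isolated, and we can choose \(\delta\) so that none lies on
\(|\rho|=\gamma^\delta\). The Laurent coefficients of \(Q^{-1}\) near this circle are then
the required real matrices \(\widetilde C_d\).

Insert \eqref{eq:line} into \eqref{eq:L} and sum the geometric series in \(d\). With
\[
 \eta_l=\gamma^{l-\beta},\qquad
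 B_l(\rho)=\frac{\eta_l}{|1-\eta_l|\,(\eta_l-\rho)}\begin{pmatrix}1&l\\ l&l^2\end{pmatrix},
\]
the result is
\[
 \frac{Q(\rho)}{\rho-1}=\sum_{j\geq6}g_jB_j(\rho)+\sum_{j}g_jB_{-\sigma-j}(\rho)
 -\sum_{j\leq4}g_jB_j(\rho).
\]
The right side is holomorphic in \(\mathbb C\setminus[0,\infty)\). For \(\rho<0\), every
\(B_l(\rho)\) is positive semidefinite and increases with \(\rho\). As \(\rho\uparrow0\), the
last sum stays bounded. On a unit vector \((w_1,w_2)\), the quadratic form of the first sum
increases to a limit which is at least
\[
 \sum_{j\geq6}g_j(w_1+jw_2)^2=\infty,
\]
because \(\sum g_j=\infty\). By monotonicity and compactness of the unit circle, the right
side is positive definite for some \(\rho<0\). Its determinant is therefore not identically
zero, and neither is \(\det Q\).
\end{proof}

\subsection{The fixed point}
\begin{proposition}\label{prop:fixed}
For large \(N\), there is a point of \(\cX\) for which \(u\) is a positive smooth solution of
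\eqref{eq:normalized} in \(\Omega\setminus\{0\}\).
\end{proposition}

\begin{proof}
Give \(\cX\) the product topology, with the weak-\(*\) topology on each \(L^\infty\) factor.
It is then a compact, metrizable, convex subset of a locally convex space. Let
\(w_k=R_k-(Lz)_k\) for \(k\geq N\) and \(w_k=0\) for \(k<N\). Define a map
\((z,\theta,\phi,f)\mapsto(\hat z,\hat\theta,\hat\phi,\hat f)\) by
\[
 \hat z=-L^{-1}w,\qquad \hat\theta_k=\theta_k-R_k^\perp,\qquad
 \hat\phi_k=\mathcal SE_k,\qquad \hat f=\Bigl(1-\sum_{k\geq N}\chi_k^\sharp\Bigr)u^p .
\]
It preserves the symmetries. For large \(N\) it also preserves the bounds that define
\(\cX\). For \(\hat z\) and \(\hat\theta\) this follows from Lemmas~\ref{lem:reduced} and
\ref{lem:symbol}, and for \(\hat\phi\) from \eqref{eq:E}. Lemma~\ref{lem:positive} gives
\(0\leq\hat f\leq C|x|^{2p}\leq|x|^2\).

To check continuity, fix \(N\) and take a convergent sequence in \(\cX\). The source \(f\)
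and each \(f_k\) converge weak-\(*\). Hence their potentials, and each \(K\phi_k\), converge
pointwise, and by interior estimates they converge locally in \(C^1\) (away from the origin,
in the case of \(T\)). The tails of all series are uniformly small, by the proof of
Lemma~\ref{lem:field}. So \(u\) converges in \(C^1_{\rm loc}(\Omega\setminus\{0\})\) and
\(H_k\) in \(C^1_{\rm loc}(\cB_k)\). Consequently each \(R_k\) and \(R_k^\perp\) converges,
each \(E_k\) converges uniformly, and \(\hat f\) converges pointwise and boundedly. Each
\((Lz)_k\) and each \(\hat z_k\) converges by dominated convergence.

The Schauder--Tychonoff theorem now gives a fixed point. There \(Lz=-w\), so \(R_k=0\) for
\(k\geq N\). Also \(R_k^\perp=0\) and \(\phi_k=\mathcal SE_k\). Lemma~\ref{lem:pohozaev} yields
\(f_k=\chi_ku^p\), and hence \(f+\sum f_k^\sharp=u^p\). By \eqref{eq:source}, \(u\) solves
\eqref{eq:normalized} in distributions. It is continuous and positive, so it is smooth by
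interior regularity.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:final}
Let \(u\) be given by Proposition~\ref{prop:fixed}. By \eqref{eq:core},
\(u(\mathbf x_k)\geq\frac12\lambda_k^{-\sigma/2}\to\infty\), while \(\mathbf x_k\to0\). Thus
\(\limsup_{x\to0}u=\infty\). For small \(s>0\) the point \(se_n\) lies in \(\Omega'\), and
\eqref{eq:outer} gives
\[
 u(se_n)=s^2+O(s^4),\qquad (-\Delta u)(se_n)=-2(n-2)+O(s^2).
\]
So \(\liminf_{x\to0}u=0\), and \(-\Delta u\) has a finite negative limit along this ray.
Finally, \(u^p=f+\sum f_k^\sharp\) and \(M_k\leq Cr_k^{\sigma+\beta}\), whence
\[
 \int_\Omega|x|^{-\sigma-2}u^p\,dx\leq\int_\Omega|x|^{-\sigma}dx
 +C\sum_{k\geq N}r_k^{\beta-2}<\infty .
\]
Rescaling \(\Omega\) to \(\B_1\) and multiplying by a constant completes the proof. \qed

\appendix
\section{Balance and positivity on two lines}\label{app:geometry}
We prove Proposition~\ref{prop:geometry}. Write
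\[
 \gamma=e^{-\tau},\qquad a=\beta+\frac\sigma2,\qquad \mu_j=j+\frac\sigma2,\qquad
 E(x)=\frac1{e^{\tau x}-1}.
\]
Then \(\mu_j<a\) for \(j\leq4\) and \(\mu_j>a\) for \(j\geq6\). Inserting \eqref{eq:line} in
the definition of \(F\) and summing the geometric series in \(k\), we find, for
\(\gamma<t<\gamma^{-1}\) and \(t\neq1\),
\begin{equation}\label{eq:Fline}
 F(t\xi)=g(t)+\sum_jg_j\bigl[E(\mu_j-a)\,t^j+E(\mu_j+a)\,t^{-\sigma-j}\bigr].
\end{equation}
The weights
\[
 w_j=\frac{g_j\mu_j}{\cosh\mu_j\tau-\cosh a\tau}
\]
change sign once: \(w_0<0\), \(w_2,w_4\leq0\), and \(w_j\geq0\) for \(j\geq6\). Put
\(W=\sum_jw_j\).

\subsection{Solving \texorpdfstring{\(H(\xi)=DH(\xi)=0\)}{the balance equations}}
The function \(g^\circ(t)=g(t)-|1-t|^{-\sigma}\) satisfies
\(g^\circ(t)=t^{-\sigma}g^\circ(1/t)\). Hence \((t\partial_t+\frac\sigma2)g^\circ\) vanishes at
\(t=1\). Its value there is
\[
 g^\circ(1)=S(\omega):=2^{-\sigma}\bigl(1+(\sin\omega)^{-\sigma}+(\cos\omega)^{-\sigma}\bigr).
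\]
From \eqref{eq:Fline} we obtain
\begin{align*}
 H(\xi)&=S(\omega)+\sum_jg_j\bigl[E(\mu_j-a)+E(\mu_j+a)\bigr],\\
 DH(\xi)+\tfrac\sigma2H(\xi)&=\sum_jg_j\mu_j\bigl[E(\mu_j-a)-E(\mu_j+a)\bigr]=W\sinh a\tau .
\end{align*}
Let \(\psi(x)=xE(x)\). This function decreases on \(\R\), and \(\psi(-x)-\psi(x)=x\). The
balance equations are equivalent to \(W=V=0\), where
\[
 V:=H(\xi)-\frac{W\sinh a\tau}a
 =S(\omega)-\frac1a\sum_jg_j\bigl[\psi(\mu_j-a)-\psi(\mu_j+a)\bigr].
\]
Both \(W\) and \(V\) are continuous in \((\tau,\omega)\in(0,\infty)\times(0,\pi/4]\). We find
a rectangle on whose sides they have the right signs.

As \(\tau\to\infty\), we have \(W\cosh a\tau+\sum_{j\leq4}g_j\mu_j\to0\), uniformly in
\(\omega\). Since \(g_0\mu_0=2\sigma\), there is a large \(\tau_2\) with \(W(\tau_2,\cdot)<0\).

For \(j\leq4\) we have \(\tau^2w_j\geq-C\), because
\(\cosh a\tau-\cosh\mu_j\tau\geq(a^2-\mu_j^2)\tau^2/2\). For \(j\geq6\), the inequality
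\(\cosh x-1\leq x^2e^x/2\) gives
\[
 \tau^2w_j\geq\frac{2g_je^{-\mu_j\tau}}{\mu_j}=2g_j\int_\tau^\infty e^{-\mu_jx}\,dx .
\]
As \(g(e^{-x})\geq(1-e^{-x})^{-\sigma}\geq1/x\), it follows that, for \(\tau<1\),
\[
 \tau^2W\geq-C+2\int_\tau^1e^{-\sigma x/2}g(e^{-x})\,dx\geq-C+2e^{-\sigma/2}\log\frac1\tau,
\]
uniformly in \(\omega\). So \(W(\tau_1,\cdot)>0\) for some small \(\tau_1<\tau_2\).

Every bracket in the series for \(V\) is positive. The one with \(j=0\) is
\(\psi(-\beta)-\psi(\beta+\sigma)\geq\beta\). Since \(1+\sigma/8\leq2^{\sigma/2}\),
\[
 V(\tau,\pi/4)\leq2^{-\sigma}+2^{1-\sigma/2}-\frac{4\beta}a
 \leq3\cdot2^{-\sigma/2}-\frac4{1+\sigma/8}<0 .
\]
On the other hand, the series is bounded for \(\tau\in[\tau_1,\tau_2]\), uniformly in
\(\omega\), while \(S(\omega)\to\infty\) as \(\omega\to0\). So \(V(\cdot,\omega_1)>0\) on
\([\tau_1,\tau_2]\) for some small \(\omega_1\).

Thus \(W\) has opposite signs on one pair of opposite sides of
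\([\tau_1,\tau_2]\times[\omega_1,\pi/4]\), and \(V\) has opposite signs on the other pair. By the
Poincar\'e--Miranda theorem \cite{Kulpa}, they have a common zero.

\subsection{Positivity when \texorpdfstring{\(W=0\)}{W=0}}
By self-similarity it suffices to treat \(t=e^{-s}\) with \(0<s<\tau\). Substituting
\(g(t)=\sum g_jt^j\) in \eqref{eq:Fline} gives
\[
 t^{-\beta}F(t\xi)=\sum_jg_j\left[\frac{e^{(a+\mu_j)s}}{e^{(a+\mu_j)\tau}-1}
 -\frac{e^{(a-\mu_j)s}}{e^{(a-\mu_j)\tau}-1}\right].
\]
The product of the two denominators is \(2e^{a\tau}(\cosh a\tau-\cosh\mu_j\tau)\). Combining the
fractions, we get
\[
 t^{-\beta}F(t\xi)=\sum_jw_jA(\mu_j),\qquad
 A(\mu)=e^{as}\,\frac{\sinh(\mu(\tau-s))}\mu+e^{-a(\tau-s)}\,\frac{\sinh(\mu s)}\mu .
\]
The function \(A\) is strictly increasing for \(\mu>0\). Since \(\sum_jw_j=0\),
\[
 t^{-\beta}F(t\xi)=\sum_jw_j\bigl(A(\mu_j)-A(a)\bigr).
\]
Each \(w_j\) is zero or has the sign of \(\mu_j-a\), so every term is nonnegative. The term
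\(j=0\) is positive. This proves Proposition~\ref{prop:geometry}. \qed

\end{document}
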